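\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title{A supermartingale proof of the Beurling estimate\\ for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete Beurling estimate bounds by $c\sqrt{k/n}$ the probability that
a planar random walk gets to distance $2n$ while avoiding a set that has a
point near every circle of radius between $k$ and $n$. Kesten proved it for
simple random walk, and Lawler and Limic for mean zero walks with $3+\delta$
moments. We give a short proof from first principles, by stopping one
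explicit supermartingale. It needs only $2+\delta$ moments. As in the proof
of Lawler and Limic, distances are measured in coordinates that make the
covariance a multiple of the identity. An example shows that this convention
cannot be dropped.
\end{abstract}

\section{Introduction}

Among the closed subsets of the unit disk that meet every circle about the
origin, a radius is the easiest for Brownian motion to avoid. This
consequence of Beurling's projection theorem (see \cite[Chapter 3]{Ahlfors}
or \cite[Section 4.5]{Ransford}) shows that a Brownian motion started at
distance $r$ from the origin leaves the disk before hitting such a set with
probability $O(r^{1/2})$.

Kesten \cite{Kesten} obtained the analogous bound for simple random walk;
textbook accounts are \cite[Theorem 2.5.2]{LBook} and
\cite[Theorem 6.8.1]{LLBook}. Lawler and Limic \cite{LL} treated lattice
walks with mean zero and $3+\delta$ moments, and sets that need not be
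connected. The proofs of the sharp exponent known to us have two stages.
One first estimates escape probabilities from a half-line and from a
segment, and then compares a general set with the segment by means of
Green's functions. The recent adaptation in \cite[Section 9.1]{EJ} also
takes this route. In \cite{LL} the first stage is most of the paper, and
the argument relies on Fukai's half-line theorem \cite{Fukai} and on the
expansion of the potential kernel due to Fukai and Uchiyama \cite{FU}.

In this note we bypass the first stage and both of these results. We write
down a function $\phi$ that behaves like $\log|z|$ and is superharmonic for
the walk away from the origin. We then pick a random point $W$ of the set
whose modulus has, up to rounding, the arcsine law on $[k,n]$. After a
constant is subtracted, $\E[\phi(z-W)]$ is nonnegative on the set, at least
$1/2$ for $|z|\geq 2n$, and $O(\sqrt{k/n})$ at the origin. Optional stopping
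finishes the proof. The only estimate specific to the walk is a Taylor
expansion for a single step. No Green's function bounds, overshoot
estimates, path reversals or limit theorems are involved.

Several ingredients are old. Moving a measure from a segment onto the set,
and comparing potentials through $|z-w|\geq||z|-|w||$, is the idea of the
classical proof of the projection theorem of Beurling and Nevanlinna. It is
also behind the second stage in \cite{Kesten,LL}, which is the closest
earlier argument. The arcsine law is the equilibrium measure of a segment
\cite{Ransford}. (It approximates the discrete harmonic measure of the
segment \cite{Uchiyama}, but we do not need to know this.) Bending a
harmonic function slightly to get a supermartingale is the method of
Lyapunov functions; see \cite{Lamperti,MPW}, and \cite{DW} for its use in
exit problems. Our observation is that these devices fit together: bending
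the logarithm changes the arcsine potential in the favorable direction
(Lemma \ref{Larc}(b)).

The theorem is stated in Section \ref{Sprel} and proved in Sections
\ref{Sdrift}--\ref{Sproof}. Section \ref{Scov}, which the proof does not
use, discusses the normalization of the covariance.

\section{Preliminaries}\label{Sprel}

We identify $\C$ with $\R^2$ and keep the notation of \cite{LL}. Let
$\Lat\subset\C$ be a two-dimensional lattice, and let
$S_j=X_1+\cdots+X_j$, $S_0=0$, be a random walk on $\Lat$ with i.i.d.\ steps
of law $p$. The steps \emph{generate} $\Lat$ if the walk visits each point
of $\Lat$ with positive probability. Put
\[
 T_B=\inf\{j\geq1:S_j\in B\},\qquad \tau_n=\inf\{j\geq0:|S_j|\geq n\}.
\]
For a positive integer $\kappa$, a set $A\subset\Lat$ is
\emph{$(1/\kappa)$-dense} if it meets each of the annuli
$\{j\kappa\leq|z|<(j+1)\kappa\}$, $j=0,1,2,\ldots$. We write
$A[k,n]=\{z\in A:k\leq|z|<n\}$.

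\begin{Theorem}\label{Tmain}
Let the steps generate $\Lat$, have mean zero and covariance matrix
$\sigma^2I$, and satisfy $\E[|X_1|^{2+\delta}]<\infty$ for some $\delta>0$.
For each positive integer $\kappa$ there is $c=c(p,\kappa)<\infty$ such that
\[
 \Prob(\tau_{2n}<T_{A[k,n]})\leq c\sqrt{k/n}
\]
whenever $A$ is $(1/\kappa)$-dense and $1\leq k<n<\infty$.
\end{Theorem}

\noindent\textbf{Remark.} This is \cite[Theorem 1]{LL}, with $2+\delta$
moments in place of $3+\delta$. The condition on the covariance excludes no
walk, since it can be arranged by a linear change of coordinates. It only
fixes the norm used to define disks and annuli. In \cite{LL} it is imposed
just after the statement, as a reduction, and is in force throughout the
proof. We put it in the statement because linear maps do not preserve
density, and the assertion is false if the norm is unrelated to the
covariance (Proposition \ref{Pexample}). We read the condition $k>0$ of
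\cite{LL} as referring to integers, since the bound cannot hold as
$k\downarrow0$.

\medskip

Decreasing $\delta$ if necessary, we assume $\delta\leq1$. Until the end of
Section \ref{Sproof}, constants $c$ and those implicit in $O(\cdot)$ depend
only on $p,\kappa,\delta$, and $c$ need not be the same at each occurrence.
We write
\[
 \Delta_pu(z)=\E[u(z+X_1)]-u(z).
\]
Fix $\eps=\delta/3$, so that $\eps<\delta$ and $\eps<1/2$. Our substitute
for the logarithm is the increasing concave function
\[
 f(s)=\log s-s^{-\eps},\qquad s>0.
\]

\section{A drift estimate}\label{Sdrift}

Let $F(z)=f(|z|+2\kappa)$. The shift by $2\kappa$ will absorb a rounding
error later. A summable correction makes $F$ superharmonic away from the
origin.

\begin{Lemma}\label{Ldrift}
There is a function $g:\Lat\to[0,\infty)$ with $\sum_z g(z)<\infty$ such
that $\phi=F-g$ satisfies $\Delta_p\phi(z)\leq0$ for all
$z\in\Lat\setminus\{0\}$.
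\end{Lemma}

\begin{proof}
For $j=1,2,3$, the partial derivatives of $F$ of order $j$ are
$O(|z|^{-j})$ on $\{|z|\geq1\}$. Let $|z|\geq2$ and $x\in\R^2$, and write
$s=|z|+2\kappa$, $t=|x|/|z|$. Then
\begin{equation}\label{Etaylor}
 F(z+x)-F(z)\leq\nabla F(z)\cdot x+\tfrac12\,x\cdot D^2F(z)\,x
 +c\,t^{2+\delta}.
\end{equation}
Indeed, if $t\leq1/2$, the Taylor remainder is $O(t^3)$. If $t>1/2$, the
left side is at most $f(s+|x|)-f(s)\leq f'(s)|x|\leq ct$, the first two
terms on the right are $O(t)$ and $O(t^2)$, and the last term absorbs all
three.

The ordinary Laplacian of $F$ at $z$ is
\[
 f''(s)+\frac{f'(s)}{|z|}=f''(s)+\frac{f'(s)}{s}+O(|z|^{-3})
 =-\eps^2s^{-2-\eps}+O(|z|^{-3}).
\]
Setting $x=X_1$ in (\ref{Etaylor}) and taking expectations, we get
\[
 \Delta_pF(z)\leq-\tfrac12\sigma^2\eps^2s^{-2-\eps}+c\,|z|^{-2-\delta}.
\]
Since $\eps<\delta$, there are only finitely many $z\in\Lat$ with
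$\Delta_pF(z)>0$. At these points $\Delta_pF$ is finite, because $F$ is
Lipschitz. To deal with them, let
\[
 g(z)=M\sum_{j=0}^\infty2^{-j}\,\Prob(S_j=-z),\qquad M>0.
\]
Then $\sum_zg(z)=2M$, and $g>0$ on $\Lat$ because the steps generate
$\Lat$. For $z\neq0$,
\[
 \E[g(z+X_1)]=M\sum_{j=0}^\infty2^{-j}\,\Prob(S_{j+1}=-z)=2g(z),
\]
that is, $\Delta_pg(z)=g(z)$. It remains to take $M$ so large that
$g\geq\Delta_pF$ at the finitely many exceptional points.
\end{proof}

\section{Estimates for the arcsine law}\label{Sarc}

The next lemma does not involve the walk.

\begin{Lemma}\label{Larc}
Let $\ell>0$ and $Y=\ell\sin^2\Theta$, where $\Theta$ is uniform on
$[0,\pi]$. Then $m=\E[f(Y)]$ is finite, and
\begin{itemize}
\item[(a)] $\Prob(Y\in J)\leq c\sqrt{|J|/\ell}$ for every interval $J$;
\item[(b)] $\E[f(|Y-r|)]\geq m$ for $0\leq r\leq\ell$;
\item[(c)] $f(\ell)\geq m+1/2$;
\item[(d)] $\E[f(Y+h)]\leq m+c\sqrt{h/\ell}$ for $h\geq1$.
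\end{itemize}
\end{Lemma}

\begin{proof}
The density of $Y$ on $(0,\ell)$ is
\[
 \frac1{\pi\sqrt{y(\ell-y)}}\leq
 \frac1{\pi\sqrt\ell}\left(\frac1{\sqrt y}+\frac1{\sqrt{\ell-y}}\right).
\]
This gives (a) and, since $\eps<1/2$, the finiteness of $m$.

(b) Write $r=\ell\sin^2\alpha$ and $Y_\pm=\ell\sin^2(\Theta\pm\alpha)$. Both
$Y_+$ and $Y_-$ have the law of $Y$, and
\[
 |Y-r|=\ell\,|\sin(\Theta+\alpha)\sin(\Theta-\alpha)|=\sqrt{Y_+Y_-}.
\]
The arithmetic--geometric mean inequality for $Y_+^{-\eps}$ and
$Y_-^{-\eps}$ gives $f(\sqrt{Y_+Y_-})\geq\frac12[f(Y_+)+f(Y_-)]$. Now take
expectations.

(c) We have $f(\ell)-f(Y)\geq\log(\ell/Y)\geq1-Y/\ell$, and $\E[Y]=\ell/2$.

(d) The function $\psi(t)=f(t+1)-f(t)$ is positive and decreasing. As
$h\geq1$,
\[
 f(ht+h)-f(ht)=\log(1+1/t)+h^{-\eps}\,[t^{-\eps}-(t+1)^{-\eps}]\leq\psi(t).
\]
The law of $Y$ is symmetric about $\ell/2$, so
\[
 \E[f(Y+h)]-m\leq2\,\E[\psi(Y/h);\,Y\leq\ell/2]
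 \leq c\int_0^\infty\frac{\psi(y/h)}{\sqrt{\ell y}}\,dy
 =c\sqrt{\frac h\ell}\int_0^\infty\frac{\psi(t)}{\sqrt t}\,dt.
\]
The last integral converges, since $\psi(t)$ is $O(t^{-\eps})$ at zero and
$O(1/t)$ at infinity.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

If $n<3\kappa k$, the bound holds with $c=\sqrt{3\kappa}$. So assume
$n\geq3\kappa k$, and let $Y$ and $m$ be as in Lemma \ref{Larc} with
$\ell=n-k\geq2n/3\geq2\kappa$.

Let $W$ be a point of the finite set $A[k,n]$ whose modulus is nearest to
$k+Y$, with ties broken in a fixed order. Every interval
$[a,a+2\kappa)\subset[k,n)$ contains an interval $[j\kappa,(j+1)\kappa)$,
and hence the modulus of a point of $A[k,n]$. Therefore
\begin{equation}\label{Eround}
 \bigl|\,|W|-(k+Y)\,\bigr|\leq2\kappa.
\end{equation}
By (\ref{Eround}) and Lemma \ref{Larc}(a), $\Prob(W=w)\leq c/\sqrt n$ for
every $w$. With $g$ and $\phi$ as in Lemma \ref{Ldrift}, the summability of
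$g$ now gives
\[
 \eta:=\sup_{z\in\Lat}\E[g(z-W)]\leq c/\sqrt n.
\]
Define
\[
 H(z)=\E[\phi(z-W)]-m+\eta,\qquad z\in\Lat.
\]
Up to a constant, $H$ is a finite average of translates of $\phi$. So it is
bounded below, and $\Delta_pH\leq0$ outside $A[k,n]$. Moreover,
\[
 0\leq H(z)-\bigl(\E[f(|z-W|+2\kappa)]-m\bigr)\leq\eta.
\]
Since $f$ is increasing, this yields three bounds.
\begin{itemize}
\item If $z\in A[k,n]$, then $|z-W|+2\kappa\geq|Y-(|z|-k)|$ by
(\ref{Eround}). Lemma \ref{Larc}(b) gives $H(z)\geq0$.
\item If $|z|\geq2n$, then $|z-W|\geq\ell$. Lemma \ref{Larc}(c) gives
$H(z)\geq1/2$.
\item At the origin, $|W|+2\kappa\leq Y+k+4\kappa$ by (\ref{Eround}). Lemma
\ref{Larc}(d) gives $H(0)\leq c\sqrt{(k+4\kappa)/\ell}+\eta\leq c\sqrt{k/n}$.
\end{itemize}

Let $T=\tau_{2n}\wedge T_{A[k,n]}$. The walk leaves every finite set, so
$T<\infty$ almost surely. Since $0\notin A[k,n]$, the process
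$H(S_{j\wedge T})$ is a supermartingale, and it is bounded below. By the
three bounds and Fatou's lemma,
\[
 \tfrac12\,\Prob(\tau_{2n}<T_{A[k,n]})\leq\E[H(S_T)]\leq H(0)
 \leq c\sqrt{k/n}.
\]
This proves the theorem. \qed

\section{The normalization of the covariance}\label{Scov}

Suppose that the hypotheses of Theorem \ref{Tmain} hold, except that the
covariance matrix $\Gamma$ is arbitrary. It is invertible because the steps
generate $\Lat$. Put $\Lambda=\Gamma^{-1/2}$. Applying the theorem to
$\Lambda S$ gives the estimate for $S$, with $|z|$ replaced by $|\Lambda z|$
in all the definitions.

For paths with bounded steps, the example that motivates \cite{LL}, the
original norm may be kept. Suppose that $A$ contains an unbounded sequence
with $|z_0|<\kappa$ and $|z_{j+1}-z_j|\leq\kappa$. Choose an integer
$\lambda$ such that $|z|/\lambda\leq|\Lambda z|\leq\lambda|z|$ for all $z$.
Then $\Lambda A$ is $(1/(\lambda\kappa))$-dense,
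$(\Lambda A)[\lambda k,n/\lambda]\subset\Lambda(A[k,n])$, and $|z|\geq2n$
implies $|\Lambda z|\geq2n/\lambda$. Theorem \ref{Tmain} for $\Lambda S$
thus gives $\Prob(\tau_{2n}<T_{A[k,n]})\leq c\lambda\sqrt{k/n}$ when
$n>\lambda^2k$, and the remaining case is trivial.

For general dense sets the choice of norm matters.

\begin{Proposition}\label{Pexample}
Let $D$ be a sufficiently large multiple of $4$, and let the steps be
uniform on $\{\pm1,\pm iD\}$. There is a $(1/D)$-dense set
$A\subset\Lat=\Z+iD\Z$ such that
\[
 \limsup_{n\to\infty}\sqrt n\;\Prob(\tau_{2n}<T_{A[1,n]})=\infty.
\]
\end{Proposition}

\begin{proof}
Assume $D\geq16$ and let $\Phi(x+iy)=x+iDy$. Then $S=\Phi(Z)$, where $Z$ is
simple random walk on $\Z+i\Z$. Put
\[
 B_j=\{D^j+iy:y=0,1,\ldots,D^j\},\qquad B=\bigcup_{j\geq0}B_j,\qquad
 A=\Phi(B).
\]
Along $\Phi(B_j)$ the modulus increases from $D^j$ to more than $D^{j+1}$,
by increments of at most $D$. Hence $A$ is $(1/D)$-dense.

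Let $K$ be the union of the disk $\{|z|\leq1/4\}$ and the segment from $1$
to $1+i$. Brownian motion started anywhere on $\{|z|=1/2\}$ reaches
$\{|z|=4\}$ before $K$ with probability at least a positive absolute
constant. From there it reaches $\{|z|=D\}$ before $\{|z|=2\}$ with
probability $\log2/\log(D/2)$. So it enters $\{|z|>D/2\}$ before hitting
$K$ with probability at least $2q$, where $q=c_0/\log D$ and $c_0>0$ is
absolute. This event is open in path space.

Let $\rho_j$ be the first time that $|Z|\geq D^j/2$. The sets
$B_0,\ldots,B_j$ lie in $D^jK$, and $Z$ cannot visit the rest of $B$ by
time $\rho_{j+1}$. Rescale by $D^{-j}$ and apply Donsker's theorem, along
convergent subsequences of starting points. It follows that there is $j_0$
such that, for $j\geq j_0$ and every value of $Z_{\rho_j}$, the walk $Z$
avoids $B$ during $[\rho_j,\rho_{j+1}]$ with conditional probability at
least $q$. It also avoids $B$ up to time $\rho_{j_0}$ with positive
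probability, for instance by moving left at every step.

By the strong Markov property, $Z$ avoids $B$ up to time $\rho_j$ with
probability at least $c_Dq^j$, where $c_D>0$. For $n=D^j/4$ we have
$\tau_{2n}\leq\rho_j$, because $|S|\geq|Z|$. Therefore
\[
 \sqrt n\;\Prob(\tau_{2n}<T_{A[1,n]})\geq
 \frac{c_D}2\left(\frac{c_0\sqrt D}{\log D}\right)^{j}.
\]
If $D$ is large, the right side tends to infinity with $j$.
\end{proof}

\end{document}
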